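\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PT}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\DP}{\mathrm{DP}}
\newcommand{\Sig}{\Sigma_2^{\mathrm{p}}}
\newcommand{\ARG}{\textnormal{\textsc{Arg}}}
\newcommand{\CHECK}{\textnormal{\textsc{Arg-Check}}}
\newcommand{\REL}{\textnormal{\textsc{Arg-Rel}}}
\newcommand{\TSAT}{\textnormal{\textsc{3-Sat}}}
\newcommand{\CSAT}{\textnormal{\textsc{Critical-Sat}}}
\newcommand{\QSAT}{\textnormal{\textsc{Qsat}}_2}
\newcommand{\Lits}{\mathrm{Lits}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Complexity Classifications\\ for Logic-Based Argumentation}
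\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In logic-based argumentation a claim is backed by a support, a consistent and
inclusion-minimal set of formul{\ae} from which the claim follows. Creignou,
Egly and Schmidt determined, for every finite Boolean constraint language, the
complexity of deciding whether a support exists, whether a given set is a
support, and whether a given formula belongs to some support. We give a short
and elementary proof of all three classifications, with logspace reductions.
Every lower bound comes from one translation of clauses into constraints, which
uses the Boolean constants freely and then replaces them by two variables. The
proof needs neither Post's lattice nor any earlier classification theorem.
\end{abstract}

\section{Introduction}

Argumentation is a way of drawing conclusions from information that may be
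contradictory. Its \emph{abstract} branch \cite{Dung95} takes arguments as
primitive objects and studies their conflicts. Its \emph{logic-based} branch
\cite{BH01}, our subject here, builds them from formul{\ae}: an argument consists
of a claim $\alpha$ and a support $\Phi$, a minimal consistent set of premises
for $\alpha$.

For unrestricted propositional formul{\ae} it is $\Sig$-complete to decide
whether a knowledge base $\Delta$ contains a support for a claim \cite{PWA03}.
This prompted a search for easier fragments, first in Post's framework, which
limits the connectives \cite{CSTW11}, and then in Schaefer's framework, where
formul{\ae} are conjunctions of constraints over a fixed set $\Gamma$ of Boolean
relations. In the latter setting Creignou, Egly and Schmidt \cite{CES14}
classified three problems for every $\Gamma$:
\begin{itemize}
\item $\ARG$, the existence of a support, is in $\PT$ or is complete for $\NP$,
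$\coNP$ or $\Sig$;
\item $\CHECK$, the verification of a support, is in $\PT$ or is $\DP$-complete;
\item $\REL$, the membership of a given formula in some support, is in $\PT$ or
is complete for $\NP$ or $\Sig$.
\end{itemize}
Their proof draws on the lattice of co-clones and its plain bases \cite{CKZ08},
and on the classifications of implication \cite{SS08} and of two abduction
problems \cite{CZ06,NZ08}. It has to overcome two obstacles: auxiliary variables
cannot be introduced into a claim, and equality constraints cannot be contracted
without affecting minimality. This leads to intermediate problems, to several
lemmas on expressing equality, and to separate reductions according to whether
$\Gamma$ is 0-valid, 1-valid or closed under complement. The later parameterized
analysis of Mahmood, Meier and Schmidt \cite{MMS23} builds on these results and
tools. We know of no other proof of the three classifications.

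Our contribution is a proof in which neither obstacle arises. We write clauses
as constraints with the constants $0$ and $1$, replace the constants by variables
$f$ and $t$, and add all constraints on $f,t$ that hold at $(0,1)$. Up to a
symmetry of $\Gamma$, the only unintended models are then those with $f=t$.
When such models exist we make no attempt to exclude them. We choose a claim in
the variables $f,t$ alone, which they satisfy automatically. This translation
serves all three problems. A single reduction then gives all four $\NP$- and
$\Sig$-hardness results, and the $\coNP$- and $\DP$-hardness results take a few
lines each. The theorems are those of \cite{CES14}, as are the easy upper bounds.
The simplification concerns the lower bounds, which occupy most of that paper.

Sections~\ref{sec:prelim} and~\ref{sec:problems} fix the terminology, discuss
related results and define the problems. Section~\ref{sec:tools} contains the
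translation and the common reduction. The classifications are derived in
Sections~\ref{sec:arg} (existence), \ref{sec:check} (verification)
and~\ref{sec:rel} (relevance), and Section~\ref{sec:conclusion} closes the paper.

\section{Preliminaries}\label{sec:prelim}

A formula is in \emph{$k$-CNF} if it is a conjunction of clauses with at most $k$
literals each. The empty clause is written $\bot$, and $\Lits(X)$ is the set of
literals over a set $X$ of variables. Sets of formul{\ae} are finite and are read
conjunctively; \emph{consistent} means satisfiable.

\subsection{Complexity theory}

The class $\DP$ consists of the intersections of a language in $\NP$ with a
language in $\coNP$, and $\Sig=\NP^{\NP}$. Hardness always refers to logspace
many-one reductions. We start from three standard problems about a 3-CNF formula
$\varphi$.
\begin{itemize}
\item $\TSAT$ ($\NP$-complete \cite{Cook71}): does $\varphi$ have a model?
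\item $\CSAT$ ($\DP$-complete \cite{PW88}): is $\varphi$ inconsistent, while each
formula obtained by deleting one clause is consistent?
\item $\QSAT$ ($\Sig$-complete \cite{Sto76,Wra76}): given also a set $X$ of
variables, is there an assignment to $X$ that does not extend to a model of
$\varphi$?
\end{itemize}
The only other results we import are the polynomial-time algorithms for the
satisfiability of Horn formul{\ae}, 2-CNF formul{\ae} and linear systems over
$\mathrm{GF}(2)$.

\subsection{Constraint languages and $\Gamma$-formul{\ae}}

As in \cite{CES14}, a \emph{constraint language} $\Gamma$ is a finite set of
relations $R$ with $\emptyset\ne R\subsetneq\{0,1\}^r$, the arity $r$ depending on
$R$. A \emph{constraint} applies a relation of $\Gamma$ to variables, possibly
with repetitions, and a \emph{$\Gamma$-formula} is a conjunction of constraints.
We add the words \emph{with constants} when $0$ and $1$ may also occur as
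arguments.

A relation is \emph{Horn}, \emph{dual Horn} or \emph{bijunctive} if it is a
conjunction of clauses having, respectively, at most one positive literal, at
most one negative literal, or at most two literals. It is \emph{affine} if it is
the solution set of a linear system over $\mathrm{GF}(2)$. It is \emph{positive}
(\emph{negative}) if it is a conjunction of clauses all of whose literals are
positive (negative), and \emph{$c$-valid} if it contains $(c,\dots,c)$. A language
has one of these properties if all its relations have it. The language $\Gamma$
is \emph{Schaefer} if it is Horn, dual Horn, bijunctive or affine, and
\emph{$\eps$-valid} if it is 0-valid or 1-valid.\footnote{One constant must serve
all relations of $\Gamma$. This is the sense in which the term is used in the
proofs of \cite{CES14}.}

A positive language is dual Horn and 1-valid, and a negative one is Horn and
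0-valid. Hence \emph{a language that is not Schaefer, or not $\eps$-valid, is
neither positive nor negative}. We use this without further mention.

\subsection{Related complexity classifications}

The tractable side of the classifications of satisfiability \cite{Sch78},
equivalence \cite{BHRV02} and implication \cite{SS08} rests on the following
well-known fact.

\begin{lemma}\label{lem:easy}
If $\Gamma$ is Schaefer, then consistency of a set $\Phi$ of
$\Gamma$-formul{\ae}, and entailment of a $\Gamma$-formula $\alpha$ by $\Phi$,
are decidable in polynomial time.
\end{lemma}

\begin{proof}
Together with any set of literals, $\Phi$ can be written as a Horn, dual Horn or
2-CNF formula or as a linear system, so its consistency can be tested. To decide
$\Phi\models\alpha$, take each constraint of $\alpha$ and each of the boundedly
many falsifying assignments to its variables, and check that this assignment is
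inconsistent with $\Phi$.
\end{proof}

We do not use the hard side of any classification, but we borrow several ideas.
Replacing constants by variables goes back to Schaefer \cite{Sch78}, and the
formula $U$ of Section~\ref{sec:translation} is the usual device for adding
constants to a core \cite{BJK05}. The $\coNP$-hardness proof for equivalence in
\cite{BHRV02} already turns the trivial models of an $\eps$-valid language to
advantage, with a separate argument for each kind of validity. The link between
arguments and minimal inconsistent sets is exploited in \cite{BGPR10}. Encoding
an existential quantifier as a choice among literals is familiar from abduction
\cite{EG95}; see also \cite{Lib05} on irredundant subsets. Ideas taken from
\cite{CES14} are indicated where they occur.

\section{Argumentation problems}\label{sec:problems}

\begin{definition}[\cite{BH01}]
Let $\Phi$ be a consistent set of formul{\ae} that entails a formula $\alpha$,
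while none of its proper subsets does. Then $(\Phi,\alpha)$ is an
\emph{argument}, and $\Phi$ is a \emph{support} for the \emph{claim} $\alpha$.
\end{definition}

In the following problems all formul{\ae} are $\Gamma$-formul{\ae}.
\begin{itemize}
\item $\ARG(\Gamma)$: on input $(\Delta,\alpha)$, decide whether some subset of
$\Delta$ is a support for $\alpha$.
\item $\CHECK(\Gamma)$: on input $(\Phi,\alpha)$, decide whether $\Phi$ is a
support for $\alpha$.
\item $\REL(\Gamma)$: on input $(\Delta,\alpha,\psi)$ with $\psi\in\Delta$,
decide whether $\psi$ is \emph{relevant}, that is, belongs to some support
$\Phi\subseteq\Delta$ for $\alpha$.
\end{itemize}
Every consistent set that entails $\alpha$ contains a support. Consequently,
$\psi$ is relevant if and only if there is a set $\Psi\subseteq\Delta$ such that
\begin{equation}\label{eq:rel}
\Psi\cup\{\psi\}\text{ is consistent},\qquad
\Psi\cup\{\psi\}\models\alpha,\qquad
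\Psi\not\models\alpha .
\end{equation}
Indeed, a support $\Phi$ containing $\psi$ yields $\Psi=\Phi\setminus\{\psi\}$.
Conversely, under \eqref{eq:rel} there is a support inside $\Psi\cup\{\psi\}$,
and it cannot lie inside $\Psi$.

\section{Methods and technical tools}\label{sec:tools}

Throughout this section $\Gamma$ is neither positive nor negative.

\subsection{Expressibility with constants}

\begin{lemma}\label{lem:literals}
Each of $\bot$, $x$ and $\neg x$ is equivalent to a single constraint with
constants that has no further variables.
\end{lemma}

\begin{proof}
For $\bot$ take $R(a)$ with $R\in\Gamma$ and $a\notin R$. A relation $R$ that is
closed under changing a $0$ into a $1$ is positive, since it is defined by
$\bigwedge_{a\notin R}\bigvee_{i:\,a_i=0}x_i$. So some $R\in\Gamma$ contains a
tuple that leaves $R$ when a certain $0$ is changed into a $1$. Writing $x$ in
place of this $0$ gives $\neg x$. The literal $x$ is obtained dually.
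\end{proof}

Call a formula \emph{definable} if it is equivalent to
$\exists y_1\dots\exists y_s\,\theta$ for a $\Gamma$-formula $\theta$ with
constants. Definability is preserved by conjunction, by existential
quantification, and by substituting variables or constants for variables. The
next lemma is due to Schaefer \cite{Sch78}. To be self-contained we include a
proof along the classical lines (cf.\ \cite{CKS01}).

\begin{lemma}\label{lem:clauses}
If $\Gamma$ is not Schaefer, then every clause is definable.
\end{lemma}

\begin{proof}
A relation is the conjunction of its prime implicates, the minimal
non-tautological clauses that it entails. Let $\ell_1\lor\dots\lor\ell_n$ be a
prime implicate of $R\in\Gamma$. By minimality, each $\ell_i$ is the only true
literal of this clause in some model of $R$. For $r\le n$, quantify the variables
outside the clause and falsify $\ell_{r+1},\dots,\ell_n$ by constants. This gives
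a definable formula $S$ with
\begin{equation}\label{eq:sandwich}
\text{``exactly one of }\ell_1,\dots,\ell_r\text{''}\ \models\ S\ \models\
\ell_1\lor\dots\lor\ell_r .
\end{equation}

Since $\Gamma$ is neither Horn nor dual Horn, \eqref{eq:sandwich} is available
for two positive literals $x,y$ and for two negative literals $\neg x,\neg y$.
The conjunction of the two formul{\ae} is $x\ne y$. Definability is therefore also
preserved by negating variables.

Next take a non-affine relation of $\Gamma$, and negate coordinates to get a
relation $R'$ containing the zero tuple. As $R'$ is not a linear space, there are
$a,b\in R'$ with $a\oplus b\notin R'$. Put $0$, $x$, $y$ or $z$ in position $i$
according as $a_ib_i$ is $00$, $10$, $01$ or $11$. The resulting formula
$N(x,y,z)$ holds at $000$, $101$, $011$ and fails at $110$. If it fails at $111$,
then $\exists z\,N\equiv\neg x\lor\neg y$. If it holds at $111$ but not at $001$,
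then $N(x,y,1)\equiv x\lor y$. If it holds at both, then
$N(x,x,z)\equiv\neg x\lor z$. Thus all clauses with two literals are definable.

Finally, $\Gamma$ is not bijunctive, so after negating variables
\eqref{eq:sandwich} is available for three positive literals $u,v,w$. Then
\[
x\lor y\lor z\ \equiv\ \exists u\,\exists v\,\exists w\;
\bigl(S(u,v,w)\land(\neg u\lor x)\land(\neg v\lor y)\land(\neg w\lor z)\bigr).
\]
Longer clauses are split by
$C\lor D\equiv\exists u\,((C\lor u)\land(\neg u\lor D))$, and clauses with at most
one literal are covered by Lemma~\ref{lem:literals}.
\end{proof}

\subsection{Removing the constants}\label{sec:translation}

Reserve three variables $f,t,q$ that do not occur in the instances we reduce
from. For a $\Gamma$-formula $\theta$ with constants, let $\theta[f,t]$ be the
result of writing $f$ for $0$ and $t$ for $1$. Put
\[
U=\bigwedge_{R\in\Gamma}\ \bigwedge_{a\in R}R(a)[f,t],
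\qquad\qquad
\omega=\begin{cases}\bot&\text{if $\Gamma$ is $\eps$-valid,}\\
q&\text{otherwise.}\end{cases}
\]
A formula without $f,t$ is \emph{admissible} if it is in 1-CNF, or if it is in
4-CNF and $\Gamma$ is not Schaefer. Given an admissible $\varphi$, replace each
clause by a fixed definition, taken from Lemma~\ref{lem:literals} if the clause
has at most one literal and from Lemma~\ref{lem:clauses} otherwise. Use new
auxiliary variables each time, drop the quantifiers, and call the result
$\theta$. The \emph{translation} of $\varphi$ is the $\Gamma$-formula
\[
\varphi^*=U\land\theta[f,t].
\]
Only finitely many definitions are involved, so it is computable in logarithmic
space. For a set $\Phi$ we write $\Phi^*=\{\varphi^*\mid\varphi\in\Phi\}$.

Call an assignment \emph{standard} if it sets $f=0$ and $t=1$. Such assignments
satisfy $U$. Hence the models of $\Phi$ are exactly the restrictions of the
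standard models of $\Phi^*$. Since $\omega^*$ has no auxiliary variables, it
agrees with $\omega$ on every standard assignment. The key lemma says that the
other assignments do no harm.

\begin{lemma}\label{lem:key}
Let $\Phi$ be a set of admissible formul{\ae}.
\begin{enumerate}
\item $\Phi^*$ is consistent if and only if $\Phi$ is consistent or $\Gamma$ is
$\eps$-valid.
\item $\Phi^*\models\omega^*$ if and only if $\Phi\models\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
A model of $\Phi$ extends to a standard model of $\Phi^*$, and if the former
falsifies $\omega$, the latter falsifies $\omega^*$. If $\Gamma$ is $\eps$-valid,
every set of $\Gamma$-formul{\ae} is consistent. This proves ``if'' in item~1 and
``only if'' in item~2. As $\omega$ is not a tautology, it also settles the case
$\Phi=\emptyset$.

Now let $m$ be a model of $\Phi^*\ne\emptyset$, and hence of $U$.

Suppose that $m(f)=m(t)=c$. Then $U$ says that $\Gamma$ is $c$-valid. So
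$\omega=\bot$, and $\omega^*$ is a $\Gamma$-formula in the variables $f,t$ alone.
By $c$-validity, $m$ satisfies it.

Suppose that $m(f)=1$ and $m(t)=0$. Then $U$ says that each $R\in\Gamma$ contains
the complement of each of its tuples. Complementing $m$ therefore gives a standard
assignment that satisfies exactly the same $\Gamma$-formul{\ae}.

So if $\Gamma$ is not $\eps$-valid, or if $m$ falsifies $\omega^*$, we may take
$m$ to be standard. It then satisfies $\Phi$, and in the second case it falsifies
$\omega$.
\end{proof}

For a CNF formula $\varphi$, let $\varphi\lor\omega$ denote the CNF formula
obtained by adding the disjunct $\omega$ to every clause; this is $\varphi$ itself
when $\omega=\bot$. If $q$ occurs neither in $\varphi$ nor in a set $E$ of
literals, then
\begin{equation}\label{eq:omega}
E\cup\{\varphi\lor\omega\}\models\omega
\quad\Longleftrightarrow\quad
E\cup\{\varphi\}\text{ is inconsistent}.
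\end{equation}
This is trivial for $\omega=\bot$, and for $\omega=q$ it follows by setting $q=0$.

\subsection{One reduction for existence and relevance}

Consider a triple $(X,\chi,\varphi)$, where $\varphi$ and
$\chi=C_1\land\dots\land C_k$ are in 3-CNF and $X$ is a set of variables
containing those of $\chi$. A \emph{solution} is a consistent set
$E\subseteq\Lits(X)$ such that $E$ contains a literal of every $C_j$ and
$E\cup\{\varphi\}$ is inconsistent. A solution remains one when it is extended to
a full assignment to $X$. The existence of a solution is therefore the problem
$\TSAT$ when $\varphi=\bot$, and the problem $\QSAT$ when $k=0$.

In the reduction below each literal carries a token for every clause that it
satisfies. The $\NP$-hardness proof for $\REL(\{=\})$ in \cite{CES14}, credited
there to J.-S.~M\"uller, uses the links of a chain of equalities in a similar way.

\begin{lemma}\label{lem:reduction}
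From $(X,\chi,\varphi)$, with $\varphi=\bot$ if $\Gamma$ is Schaefer, one can
compute in logarithmic space an instance $(\Delta,\alpha,\psi)$ of $\REL(\Gamma)$
such that
\begin{enumerate}
\item $\psi$ is relevant if and only if $(X,\chi,\varphi)$ has a solution;
\item if $\Gamma$ is not $\eps$-valid, then every support $\Phi\subseteq\Delta$
for $\alpha$ contains $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j=1,\dots,k$ let $K_j$ be a constraint on pairwise distinct new variables of
its own. Define
\begin{align*}
\delta_\ell&=\ell^*\land\bigwedge_{j:\ \ell\in C_j}K_j\quad(\ell\in\Lits(X)),
&\psi&=(\varphi\lor\omega)^*,\\
\Delta&=\{\delta_\ell\mid\ell\in\Lits(X)\}\cup\{\psi\},
&\alpha&=\omega^*\land K_1\land\dots\land K_k .
\end{align*}
Each $K_j$ can be made true or false independently of everything else. So the
$K_j$ affect neither consistency nor the entailment of $\omega^*$, and a
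consistent subset of $\Delta$ entails $K_j$ exactly when it contains some
$\delta_\ell$ with $\ell\in C_j$. For $E\subseteq\Lits(X)$ put
$\Delta_E=\{\delta_\ell\mid\ell\in E\}$. Lemma~\ref{lem:key} and \eqref{eq:omega}
give:
\begin{enumerate}
\item[(a)] $\Delta_E\models\omega^*$ if and only if $E$ is inconsistent;
\item[(b)] $\Delta_E\cup\{\psi\}\models\omega^*$ if and only if
$E\cup\{\varphi\}$ is inconsistent;
\item[(c)] if $E$ is consistent, so is $\Delta_E\cup\{\psi\}$ (set $q=1$ when
$\Gamma$ is not $\eps$-valid).
\end{enumerate}

Thus, if $E$ is a solution, $\Psi=\Delta_E$ satisfies \eqref{eq:rel}.
Conversely, let $\Psi$ satisfy \eqref{eq:rel}. Then $\psi\notin\Psi$, so
$\Psi=\Delta_E$ for some $E$. Since $\Delta_E\cup\{\psi\}$ is consistent and
entails $\alpha$, the set $E$ meets every $C_j$, and $E\cup\{\varphi\}$ is
inconsistent by~(b). Now $\Delta_E$ entails every $K_j$ but not $\alpha$, so it
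does not entail $\omega^*$. By~(a), $E$ is consistent, and hence a solution.

For item~2, let $\Gamma$ not be $\eps$-valid. A consistent subset of
$\Delta\setminus\{\psi\}$ has the form $\Delta_E$, where $E$ is consistent by
Lemma~\ref{lem:key}. By~(a) it does not entail $\alpha$.
\end{proof}

\section{The complexity of \textsc{Arg}}\label{sec:arg}

To show that a support exists, guess a subset of $\Delta$ and test that it is
consistent and entails $\alpha$. Thus $\ARG(\Gamma)$ is in $\Sig$, and by
Lemma~\ref{lem:easy} it is in $\NP$ when $\Gamma$ is Schaefer.

\begin{proposition}\label{prop:arg}
If $\Gamma$ is not $\eps$-valid, then $\ARG(\Gamma)$ is $\NP$-hard. If moreover
$\Gamma$ is not Schaefer, then $\ARG(\Gamma)$ is $\Sig$-hard.
\end{proposition}

\begin{proof}
By the two items of Lemma~\ref{lem:reduction}, the set $\Delta$ built there
contains a support for $\alpha$ exactly when $(X,\chi,\varphi)$ has a solution.
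Take $\varphi=\bot$ for the first assertion and $k=0$ for the second.
\end{proof}

\begin{theorem}[\cite{CES14}]\label{thm:arg}
For every constraint language $\Gamma$ the following holds.
\begin{enumerate}
\item If $\Gamma$ is Schaefer and $\eps$-valid, then $\ARG(\Gamma)$ is in $\PT$.
\item If $\Gamma$ is Schaefer but not $\eps$-valid, then $\ARG(\Gamma)$ is
$\NP$-complete.
\item If $\Gamma$ is $\eps$-valid but not Schaefer, then $\ARG(\Gamma)$ is
$\coNP$-complete.
\item If $\Gamma$ is neither Schaefer nor $\eps$-valid, then $\ARG(\Gamma)$ is
$\Sig$-complete.
\end{enumerate}
\end{theorem}

\begin{proof}
Items~2 and~4 follow from Proposition~\ref{prop:arg} and the upper bounds above.
If $\Gamma$ is $\eps$-valid, then $\Delta$ is consistent and the question is just
whether $\Delta\models\alpha$. This is in $\coNP$, and in $\PT$ when $\Gamma$ is
Schaefer. For hardness in item~3 we have $\omega=\bot$, so by Lemma~\ref{lem:key}
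a 3-CNF formula $\varphi$ is unsatisfiable exactly when
$(\{\varphi^*\},\omega^*)$ is a positive instance.
\end{proof}

\section{The complexity of \textsc{Arg-Check}}\label{sec:check}

\begin{theorem}[\cite{CES14}]\label{thm:check}
For every constraint language $\Gamma$ the following holds.
\begin{enumerate}
\item If $\Gamma$ is Schaefer, then $\CHECK(\Gamma)$ is in $\PT$.
\item Otherwise $\CHECK(\Gamma)$ is $\DP$-complete.
\end{enumerate}
\end{theorem}

A set $\Phi$ is a support for $\alpha$ exactly when it is consistent,
$\Phi\setminus\{\delta\}\not\models\alpha$ for each $\delta\in\Phi$, and
$\Phi\models\alpha$. The first two conditions are in $\NP$ and the third is in
$\coNP$. By Lemma~\ref{lem:easy} all three are in $\PT$ when $\Gamma$ is Schaefer.
Only hardness remains. As in \cite{CES14}, we add the claim as a disjunct to the
clauses of an instance of $\CSAT$.

\begin{proposition}
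If $\Gamma$ is not Schaefer, then $\CHECK(\Gamma)$ is $\DP$-hard.
\end{proposition}

\begin{proof}
Let $C_1\land\dots\land C_k$ be an instance of $\CSAT$. We may assume that no two
clauses are equivalent, since otherwise the instance is negative, and this can be
detected in logarithmic space. Put
\[
\Phi=\{(C_j\lor\omega)^*\mid 1\le j\le k\}.
\]
These $k$ formul{\ae} are distinct, because the standard models of a translation
determine the models of the original formula. By Lemma~\ref{lem:key}, $\Phi$ is
consistent (set $q=1$ when $\Gamma$ is not $\eps$-valid). By the same lemma and
\eqref{eq:omega}, a subset of $\Phi$ entails $\omega^*$ exactly when the
corresponding set of clauses $C_j$ is inconsistent. So $(\Phi,\omega^*)$ is an
argument if and only if the given instance is positive.
\end{proof}

\section{The complexity of \textsc{Arg-Rel}}\label{sec:rel}

\begin{theorem}[\cite{CES14}]\label{thm:rel}
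For every constraint language $\Gamma$ the following holds.
\begin{enumerate}
\item If $\Gamma$ is positive or negative, then $\REL(\Gamma)$ is in $\PT$.
\item If $\Gamma$ is any other Schaefer language, then $\REL(\Gamma)$ is
$\NP$-complete.
\item If $\Gamma$ is not Schaefer, then $\REL(\Gamma)$ is $\Sig$-complete.
\end{enumerate}
\end{theorem}

Guessing $\Psi$ and testing \eqref{eq:rel} puts the problem in $\Sig$, and in
$\NP$ when $\Gamma$ is Schaefer. The next two propositions complete the proof.
The algorithm in the first is that of \cite{CES14}, which follows \cite{CSTW11}.

\begin{proposition}
For positive and for negative $\Gamma$, relevance is decidable in polynomial time.
\end{proposition}

\begin{proof}
By duality let $\Gamma$ be positive. Then $\Delta$ is consistent, and we can write
$\alpha$ as a conjunction of positive clauses. For each such clause $C$, let $m_C$
set the variables of $C$ to $0$ and all others to $1$, and let $\Psi_C$ be the set
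of members of $\Delta$ satisfied by $m_C$. Clearly $\Psi_C\not\models\alpha$.
Conversely, if $\Psi\subseteq\Delta$ does not entail $\alpha$, some model of
$\Psi$ falsifies some $C$. This model lies below $m_C$, so $\Psi\subseteq\Psi_C$
by monotonicity. By \eqref{eq:rel}, $\psi$ is therefore relevant exactly when
$\Psi_C\cup\{\psi\}\models\alpha$ for some $C$. This can be tested by
Lemma~\ref{lem:easy}.
\end{proof}

\begin{proposition}
If $\Gamma$ is neither positive nor negative, then $\REL(\Gamma)$ is $\NP$-hard.
If $\Gamma$ is not Schaefer, then $\REL(\Gamma)$ is $\Sig$-hard.
\end{proposition}

\begin{proof}
Apply item~1 of Lemma~\ref{lem:reduction}, with $\varphi=\bot$ for the first
assertion and with $k=0$ for the second.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have derived the classifications of existence, verification and relevance from
one translation, in which each dividing line has a single role. A language that
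is neither positive nor negative expresses both literals with constants, so a
support can encode the choice of an assignment. A language that is not Schaefer
expresses all clauses with constants, so entailment can encode unsatisfiability.
Finally, $\eps$-validity determines the effect of a contradictory choice of
literals. Without it, the choice is inconsistent and is excluded from every
support. With it, the choice is consistent but entails $\omega^*$, and only
minimality can exclude it. This explains why $\eps$-validity matters for existence
and not for relevance.

For languages that are not Schaefer, the claim in the $\coNP$-, $\DP$- and
$\Sig$-hardness proofs is the formula $\omega^*$, which depends on $\Gamma$ alone.
These bounds thus hold for a fixed claim, in agreement with the results of
\cite{MMS23} on claims of bounded size.

\end{document}
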